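% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=1200
\NoRunningHeads
\NoBlackBoxes
\topmatter
\title A simpler proof of the maximal discrete symmetry rank theorem
\endtitle
\abstract Fang and Rong proved that if $\Bbb Z_p^k$, with $p$ a large prime,
acts effectively and isometrically on a closed simply connected positively
curved $2n$-manifold, then $k\le n$, and for $k=n$ the manifold is homeomorphic
to $S^{2n}$ or $\Bbb CP^n$. We give a proof in which the fixed point comes from
triangle comparison and the homeomorphism from attaching a disc. It uses
neither the Smith--Borel inequality nor Sullivan's classification of homotopy
complex projective spaces, and it needs Gromov's Betti number bound only for
$n=2$. One further induction gives the other main theorems of their paper.
\endabstract
\endtopmatter
\document

\head 0. Introduction
\endhead

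Positively curved manifolds are best understood when they have many isometries.
Grove and Searle showed that a torus acting isometrically on a closed simply
connected positively curved $2n$-manifold has rank at most $n$, and that only
$S^{2n}$ and $\Bbb CP^n$ attain this rank ([GS]). Wilking's connectedness
theorem then made it possible to treat smaller tori ([Wi]), and Fang and Rong
used it to replace the torus by a finite group ([FR]). Throughout, manifolds
are smooth and connected, and actions are effective.

Our aim is a simpler proof of the main theorem of [FR].

\proclaim{Theorem A (Fang--Rong)} For each $n$ there is a number $p(n)$ with
the following property. Let $M$ be a closed simply connected $2n$-manifold of
positive sectional curvature on which $\Bbb Z_p^k$ acts isometrically, where
$p\ge p(n)$ is prime. Then $k\le n$. If $k=n$, then $M$ is homeomorphic to
$S^{2n}$ or $\Bbb CP^n$.
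\endproclaim

For $n\ne2$ our proof gives $p(n)=9^{64n^2}$. For $n=2$ we also require $p$ to
exceed Gromov's Betti number bound in dimension four.

The proof in [FR] finds a fixed point by induction on the dimension, from the
Smith--Borel inequality and Gromov's theorem. It then determines the homotopy
type of $M$, and passes to the homeomorphism type through Sullivan's surgery
classification of homotopy complex projective spaces. We know of no other proof.
The later papers [KKS] (for $p=2$) and [AS], [Ab] (for odd $p$) assume a fixed
point. The last two refer to [FR] for its existence, and they classify up to
homotopy equivalence.

Our method also gives the remaining results of [FR], which can be stated
together.

\proclaim{Theorem B (Fang--Rong)} Let $M$ be a closed simply connected
$m$-manifold of positive sectional curvature, let $n=[m/2]$, and let
$p>9^{16m^2}$ be prime. Suppose that $\Bbb Z_p^k$ (if $m$ is even) or
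$S^1\times\Bbb Z_p^k$ (if $m$ is odd) acts isometrically on $M$. Then $k\le n$.
If $m\ge8(n-k)+5$, then $M$ is homeomorphic to $S^m$, or $m$ is even and $M$ is
homotopy equivalent to $\Bbb CP^n$.
\endproclaim

\remark{Remark \rm 0.1} The last inequality reads $4k\ge3n+3$ for even $m$ and
$4k\ge3n+2$ for odd $m$. These are exactly the rank hypotheses of Theorems C and
D of [FR]. Their Theorem B is the case where $m$ is odd and $k=n$, together with
Hamilton's theorem ([Ha]) for $m=3$.
\endremark

The proof of Theorem A differs from the original in its two main steps.

The first is the fixed point. Each single element of $\Bbb Z_p^k$ has one, by
the theorem of Synge and Weinstein. We show from Toponogov's theorem alone that,
among commuting isometries which each have a fixed point, a definite fraction
have a common one (Proposition 2.2). So some isotropy group has index less than
$p$, and it must be the whole group. No homology and no induction on the
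dimension enter.

The second is the passage from a totally geodesic $\Bbb CP^{i-1}$ to the
$2i$-manifold containing it. Its tubular neighborhood is the Hopf disc bundle,
and the complement is a disc by the $h$-cobordism theorem (Lemma 2.3). This
gives the homeomorphism at once, from the same theorem of Smale that the sphere
case requires anyway.

Several ideas are borrowed. The chain of fixed submanifolds and the count of
fixed points for $n=2$ are those of [FR]. Lemma 2.1, and its combination with a
covering argument, adapt Gromov's treatment of critical points ([Gr]). They rest
on the fact that fixed point sets are extremal in the sense of [PP]. With an
unspecified constant, Proposition 2.2 could also be deduced from Fujioka's bound
on the number of extremal subsets of an Alexandrov space ([Fu]), which is proved
by collapsing theory. Attaching a disc to a disc bundle is a classical way to
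build homotopy complex projective spaces (cf. [Co]).

Section 1 states the theorems we quote. Section 2 contains the whole proof of
Theorem A, and Section 3 that of Theorem B.

\head 1. Preliminaries
\endhead

Homology and cohomology have integer coefficients. An inclusion $N\subset M$ is
{\it $r$-connected} if $\pi_j(M,N)=0$ for $j\le r$; then also $H_j(M,N)=0$ for
$j\le r$.

\subhead a. Two topological theorems
\endsubhead

\proclaim{Theorem 1.1 (Freedman, [Fr])} A closed simply connected smooth
$4$-manifold with $b_2\le1$ is homeomorphic to $S^4$ or $\Bbb CP^2$.
\endproclaim

\proclaim{Theorem 1.2 (Smale, see [Mi, \S9])} A compact simply connected
manifold of dimension at least $6$, with simply connected boundary and the
homology of a point, is diffeomorphic to a disc. A closed simply connected
homology sphere of dimension at least $5$ is homeomorphic to a sphere.
\endproclaim

\subhead b. Fixed point sets
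\endsubhead

We write $F(g)$ and $F(G)$ for the fixed point set of an isometry and of a group
of isometries. Its components are closed totally geodesic submanifolds, and
their tangent vectors are exactly the fixed vectors. If $g$ has odd order, it
rotates the normal planes of a codimension two component through an angle other
than $0$ or $\pi$, and so orients them.

Let $G=\Bbb Z_p^k$, with $p$ odd, fix a point $x$ of an $m$-manifold, and put
$n=[m/2]$. The representation $T_xM$ is faithful, and its non-trivial irreducible
summands are complex lines. Hence
$$T_xM=\Bbb C^n\ \text{ or }\ \Bbb C^n\oplus\Bbb R,\qquad
G\subset\Bbb Z_p^n,\tag1.1$$
where the $i$-th factor of $\Bbb Z_p^n$ rotates the $i$-th coordinate. In
particular $k\le n$.

\subhead c. Positive curvature
\endsubhead

\proclaim{Theorem 1.3 (Synge, Weinstein, [We])} An orientation-preserving
isometry of a closed oriented even-dimensional manifold of positive sectional
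curvature has a fixed point.
\endproclaim

\proclaim{Theorem 1.4 (Frankel, Wilking, [Wi, Theorem 2.1])} Let $N$ and $N'$
be closed totally geodesic submanifolds, both of codimension $c\le m/2$, in a
closed $m$-manifold $M$ of positive sectional curvature. Then

\noindent (1.4.1) $N\subset M$ is $(m-2c+1)$-connected;

\noindent (1.4.2) $N\cap N'$ is not empty, and $N\cap N'\subset N$ is
$(m-2c)$-connected.
\endproclaim

\subhead d. Non-negative curvature
\endsubhead

Here $M$ is a closed $m$-manifold of non-negative sectional curvature. Call
$u\in T_xM$ {\it minimal} if $d(x,\exp u)=|u|$. Balls are closed.

\proclaim{Theorem 1.5 (Toponogov, see [CE, Chapter 2])} If $u,v\in T_xM$ are
minimal, then $d(\exp u,\exp v)\le|u-v|$.
\endproclaim

\proclaim{Corollary 1.6} Every ball $B(x,r)$ is covered by at most $9^m$ balls
of radius $r/4$ with centers in $B(x,r)$.
\endproclaim

Indeed, a maximal $r/4$-separated subset lifts, by minimal vectors, to an
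$r/4$-separated subset of the $r$-ball in $T_xM$. By Euclidean volume it has at
most $9^m$ points.

The last theorem is needed only for the case $n=2$ of Theorem A.

\proclaim{Theorem 1.7 (Gromov, [Gr])} There is a constant $b$, independent of
$M$, which bounds the sum of the Betti numbers of $M$ when $m=4$.
\endproclaim

\head 2. Proof of Theorem A
\endhead

In the first two statements $M$ is a closed $m$-manifold of non-negative
sectional curvature. We begin by showing that fixed point sets at very different
distances from a point lie in different directions.

\proclaim{Lemma 2.1} Let $g,h$ be commuting isometries of $M$. Let
$u,v\in T_zM$ be minimal vectors such that $\exp u$ and $\exp v$ are nearest
points to $z$ in $F(g)$ and $F(h)$ respectively. Then
$\langle u,v\rangle\le|u|^2$.
\endproclaim

\demo{Proof} Put $y=\exp u$ and $y'=\exp v$. Let $a,w\in T_yM$ be minimal
vectors leading to $z$ and $y'$. Then $|a|=|u|$, and $a$ is normal to $F(g)$.
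Since $g$ fixes $y$ and preserves $F(h)$, each $g_*^iw$ is a minimal vector
leading from $y$ to a point of $F(h)$. By Theorem 1.5,
$$|v|^2\le|a-g_*^iw|^2=|u|^2+|w|^2-2\langle a,g_*^iw\rangle .$$
The means of $w,g_*w,g_*^2w,\dots$ converge to a $g_*$-fixed vector, which is
orthogonal to $a$. Averaging, and using Theorem 1.5 at $z$, we get
$|v|^2\le|u|^2+|w|^2\le|u|^2+|u-v|^2$. This is the assertion.
\qed\enddemo

\proclaim{Proposition 2.2 (Common Fixed Points)} Let $g_1,\dots,g_s$ be
commuting isometries of $M$, each with a fixed point. Then some point is fixed
by at least $9^{-16m^2}s$ of them.
\endproclaim

\demo{Proof} For $t=0,1,\dots$ let $f_t(z)$ be the least $r\ge0$ such that
$B(z,r)$ meets $F(g_i)$ for at least $9^{-mt}s$ indices $i$. The function $f_t$
is $1$-Lipschitz, and $f_t(z)$ is one of the distances $d(z,F(g_i))$. We must
find a zero of $f_T$, where $T=16m$.

Let $z_0$ minimize $f_0$, let $z_{t+1}$ minimize
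$f_{t+1}+\frac14d(z_t,\cdot)$, and put $r_t=f_t(z_t)$. (The distance penalty is
the device of Ekeland's variational principle.) By Corollary 1.6 and the
pigeonhole principle, $f_{t+1}\le r_t/4$ at some point of $B(z_t,r_t)$. Therefore
$$r_{t+1}+\tfrac14d(z_t,z_{t+1})\le\tfrac12r_t .$$
Thus $r_{t+1}\le r_t/2$ and $d(z_t,z_{t+1})\le2r_t-2r_{t+1}$. The point $z=z_T$
consequently satisfies $d(z_t,z)\le2r_t$ for $t\le T$. The minimizing property
of $z_t$ gives $f_t(z)\ge r_t-\frac14d(z_t,z)$, and so
$$\tfrac12r_t\le f_t(z)\le3r_t\qquad(0\le t\le T).$$

Suppose that $r_T>0$. For each $t\le T$ let $u_t\in T_zM$ be the unit direction
of a shortest geodesic to a set $F(g_i)$ at distance $f_t(z)$. By Lemma 2.1,
$$\langle u_t,u_{t+j}\rangle\le f_{t+j}(z)/f_t(z)\le6\cdot2^{-j}.$$
There is no room in $\Bbb R^m$ for $T+1$ such vectors. In each row of their Gram
matrix $A$, the positive entries add up to at most
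$1+2(1+1+\frac34+\frac38+\cdots)=8$. The sum of all entries is
$|\sum u_t|^2\ge0$, so $\sum|A_{ij}|\le16(T+1)$. As $A$ is symmetric of rank at
most $m$ and $|A_{ij}|\le 1$,
$$(T+1)^2=(\operatorname{tr}A)^2\le m\sum A_{ij}^2\le16m(T+1).$$
This contradicts $T=16m$. Hence $f_T(z)=r_T=0$.
\qed\enddemo

The next lemma involves no curvature.

\proclaim{Lemma 2.3} Let $M$ be a closed simply connected $2n$-manifold,
$n\ge3$, and let $N$ be a closed submanifold with $H_j(M,N)=0$ for $j\le n$. If
$N$ is homeomorphic to $S^{2n-2}$ or $\Bbb CP^{n-1}$, then $M$ is homeomorphic
to $S^{2n}$ or $\Bbb CP^n$ respectively.
\endproclaim

\demo{Proof} If $N$ is a sphere, then $H_j(M)=0$ for $0<j\le n$. In this case
let $D\subset M$ be a small closed ball.

Otherwise let $D$ be a closed tubular neighborhood of $N$. Since $n\ge3$,
restriction $H^2(M)\to H^2(N)\cong\Bbb Z$ is an isomorphism. Let $a$ generate
$H^2(M)$, and let $\lambda a$ be the Poincar\'e dual of $N$. Then
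$$\pm1=a^{n-1}[N]=\lambda\,a^n[M],$$
so $\lambda=\pm1$. The normal bundle of $N$ is thus an oriented plane bundle
whose Euler class $\lambda a|_N$ generates $H^2(N)$. Hence $D$ is homeomorphic
to the Hopf disc bundle, which is $\Bbb CP^n$ with an open ball removed.

In both cases $\partial D$ is homeomorphic to $S^{2n-1}$, and $H_j(M,D)=0$ for
$j\le n$. Let $W$ be the closure of $M-D$. It is simply connected by van
Kampen's theorem, and $H_j(W,\partial W)=0$ for $j\le n$ by excision. The exact
sequence of this pair gives $H_j(W)=0$ for $0<j\le n$, and duality gives
$H_j(W)\cong H^{2n-j}(W,\partial W)=0$ for $j\ge n$. By Theorem 1.2, $W$ is a
disc. So $M$ is $D$ with a cone attached to its boundary, and this space is
$S^{2n}$ or $\Bbb CP^n$ respectively.
\qed\enddemo

\demo{Proof of Theorem A} Let $p>9^{64n^2}$, and if $n=2$ let also $p>b$. The
elements of $G=\Bbb Z_p^k$ have odd order, so they preserve orientation, and
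each has a fixed point by Theorem 1.3. Proposition 2.2, applied to all of them,
gives a point $x$ whose isotropy group has index less than $p$. Thus $G$ fixes
$x$, and $k\le n$ by (1.1).

Now let $k=n$, so that $G=\Bbb Z_p^n$ in (1.1). For $n=1$ the manifold is $S^2$.

Case 1. $n\ge3$. For $I\subset\{1,\dots,n\}$, let $M_I$ be the component through
$x$ of the set fixed by the factors of $G$ with index outside $I$. Its tangent
space at $x$ is $\Bbb C^I$. Writing $M_i=M_{\{1,\dots,i\}}$, we have totally
geodesic submanifolds
$$M_2\subset M_3\subset\cdots\subset M_n=M,\qquad\dim M_i=2i .$$
For $i\ge3$ we have $2i-3\ge i$, so $M_{i-1}\subset M_i$ is $i$-connected by
(1.4.1). In particular all these manifolds are simply connected.

By (1.4.2), applied in $M_3$, the inclusion $M_2\cap M_{\{1,3\}}\subset M_2$ is
$2$-connected. The intersection is therefore connected, and it is the surface
$M_1$. Hence $b_2(M_2)\le1$, and $M_2$ is homeomorphic to $S^4$ or $\Bbb CP^2$
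by Theorem 1.1. Now apply Lemma 2.3 to $M_3,\dots,M_n$ in turn.

Case 2. $n=2$. Here we count as in [FR]. By (1.1), every point of $F(G)$ is
isolated and lies on exactly two surfaces which are fixed components of
subgroups of order $p$. Such a surface is $G$-invariant, orientable and
positively curved. It is thus a $2$-sphere on which $G$ acts through a group of
order $p$, and it contains exactly two points of $F(G)$.

Any two of these spheres meet, by (1.4.2). If they are distinct, they therefore
belong to different subgroups, and their common points lie in $F(G)$. So the
spheres are the edges of a graph on $F(G)$ in which every vertex has degree two
and any two edges share a vertex. Such a graph has at most three edges, and as
many vertices. Counting simplices in an invariant triangulation gives
$\chi(M)\equiv\#F(G)$ mod $p$. Since $0<\chi(M)=2+b_2(M)<p$ by Theorem 1.7, we
get $b_2(M)\le1$, and Theorem 1.1 applies.
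\qed\enddemo

\remark{Remark \rm 2.4} Case 1 uses only that $p$ is odd. So for $n\ge3$ the
conclusion of Theorem A holds for every odd prime, provided the action has a
fixed point.
\endremark

\head 3. Proof of Theorem B
\endhead

In odd dimensions the following lemma replaces Theorem 1.3. In [FR] it is drawn
from Petrunin's Synge theorem for Alexandrov spaces (compare also [Ro]). We
carry out Synge's argument in $M$ itself.

\proclaim{Lemma 3.1} Let $S^1$ act isometrically on a closed oriented
odd-dimensional manifold $M$ of positive sectional curvature. If $g$ is an
orientation-preserving isometry commuting with $S^1$, then $\theta g$ has a
fixed point for some $\theta\in S^1$.
\endproclaim

\demo{Proof} Choose $x\in M$ and $h\in S^1g$ minimizing $\ell=d(x,hx)$, and
suppose $\ell>0$. Let $c$ be a unit speed geodesic with $c(0)=x$ and
$c(\ell)=hx$, and let $X$ be the Killing field of the action. By first
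variation, $hc(t)=c(t+\ell)$ and $X\perp c'$. We claim that, for a suitable
minimizing $h$, there is a unit field $V\perp c',X$ along $c$ with
$V(\ell)=h_*V(0)$ and $V'=\varphi X$ for some function $\varphi$.

If $X$ has no zero on $c$, the bundle $\{c',X\}^\perp$ has odd rank. Following
$h_*$ by parallel transport back to $x$ in this bundle preserves orientation,
and so fixes a unit vector. This gives $V$.

If $X$ has a zero on $c$, we may take it to be $x$. Then every element of $S^1g$
minimizes, with the same geodesic $c$, so $S^1$ fixes $c$ pointwise. Let $P$ be
parallel transport from $x$ to $hx$. The circle acts non-trivially on $T_xM$ and
commutes with $P^{-1}h_*$, so they have a common complex eigenvector of non-zero
weight. Changing $h$ within $S^1g$, we make its eigenvalue $1$. Its real or
imaginary part gives a parallel $V$, with $\varphi=0$.

Now move each point $c_s(t)=\exp(sV(t))$ by the flow of $X$ for time
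$-s\int_0^t\varphi$. The resulting curve joins $c_s(0)$ to a point of
$S^1g\,c_s(0)$, and its speed is the length of $Y=\partial_tc_s-s\varphi X$. At
$s=0$ we have $Y=c'$, $\nabla_sY=0$ and
$$\langle\nabla_s\nabla_sY,c'\rangle
=-\sec(V,c')-2\varphi\langle\nabla_VX,c'\rangle
=-\sec(V,c')-2\varphi^2|X|^2<0,$$
because $\langle\nabla_VX,c'\rangle=-\langle X',V\rangle=\langle X,V'\rangle$.
For small $s\ne0$ the curve is shorter than $\ell$, which is impossible.
\qed\enddemo

Call a closed simply connected manifold {\it standard} if it has the cohomology
ring of a sphere or a complex projective space. The next lemma is essentially
Lemmas 4.1 and 4.2 of [FR], where the second is attributed to Wilking. We
include the proof.

\proclaim{Lemma 3.2} Let $N$ be a closed oriented submanifold of even
codimension in a closed simply connected $m$-manifold $M$, and let $n=[m/2]$.
Then $M$ is standard in each of the following cases.

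\noindent (3.2.1) $m\ge5$, $N$ is standard, $\dim N>n$, and $N\subset M$ is
$n$-connected.

\noindent (3.2.2) $m\ge3$, $\dim N=m-2$, and $N\subset M$ is $(m-2)$-connected.
\endproclaim

\demo{Proof} (3.2.1) If $N$ is a homology sphere, so is $M$, by duality.
Otherwise $m=2n\ge6$, and some $a\in H^2(M)$ restricts to a generator of the
ring $H^*(N)$. Restriction is then bijective in degrees $\le n$, and by duality
$M$ has the cohomology groups of $\Bbb CP^n$. For $2i\le n+1$ the class $a^i$
restricts to a generator of $H^{2i}(N)\cong\Bbb Z$, so it generates $H^{2i}(M)$.
By duality $a^n=a^{[n/2]}a^{[(n+1)/2]}$ is a generator, and hence so is every
lower power.

(3.2.2) Multiplication by the Poincar\'e dual $e\in H^2(M)$ of $N$ is the
composition
$$H^j(M)\to H^j(N)\cong H_{m-2-j}(N)\to H_{m-2-j}(M)\cong H^{j+2}(M),$$
which is onto for $0\le j<m-2$. As $H^1(M)=0$, the powers of $e$ span the
cohomology in degrees less than $m$. If $e=0$, then $M$ is a homology sphere.
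Otherwise $H^2(M)$, being torsion free, is infinite cyclic. Duality then shows
that $m$ is even and that $e\cdot e^{n-1}$ generates $H^m(M)$.
\qed\enddemo

The case analysis of [FR] can now be replaced by Gaussian elimination, as in the
Singleton bound for linear codes. The use of codes in this subject goes back to
[Wi].

\proclaim{Proposition 3.3} Let $\Bbb Z_p^k$, with $p$ an odd prime, act
isometrically with a fixed point $x$ on a closed simply connected $m$-manifold
$M$ of positive sectional curvature. Put $n=[m/2]$ and $d=n-k$. If $m\ge8d+5$,
then $M$ is standard.
\endproclaim

\demo{Proof} We use induction on $m$. Note that $k\ge3d+2\ge2$. After permuting
the coordinates in (1.1), the group has a basis $g_1,\dots,g_k$ such that, of
the first $k$ coordinates, $g_i$ moves exactly the $i$-th. The component $N_i$
of $F(g_i)$ through $x$ has codimension $2c_i$ with $1\le c_i\le d+1$, and the
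other $g_j$ generate an effective $\Bbb Z_p^{k-1}$-action on it. We have
$$\dim N_i>m-4c_i+1\ge m-4d-3\ge n .$$
So $N_i\subset M$ is $n$-connected by (1.4.1), and $N_i$ is simply connected. By
(3.2.1) it suffices to show that one $N_i$ is standard.

If some $c_i\ge2$, then $m-2c_i\ge8(d+1-c_i)+5$, and the inductive hypothesis
applies to $N_i$. Otherwise $c_1=c_2=1$. Then $N_1\cap N_2\subset N_1$ is
$(m-4)$-connected by (1.4.2). The intersection is connected, has dimension
$m-4$, and its normal bundle in $N_1$ is oriented by $g_2$. So $N_1$ is standard
by (3.2.2).
\qed\enddemo

\demo{Proof of Theorem B} For even $m$, the group $\Bbb Z_p^k$ has a fixed point
as in Section 2. For odd $m$, use Lemma 3.1 to choose, for each
$g\in\Bbb Z_p^k$, an element $\theta_gg$ with a fixed point. By Proposition 2.2,
some isotropy group $H$ projects to a subgroup of $\Bbb Z_p^k$ of index less
than $p$, that is, onto $\Bbb Z_p^k$. Then $(S^1\times\Bbb Z_p^k)/H$ is a
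quotient of $S^1$. The subgroup $\Bbb Z_p^{k+1}$ has cyclic image in it, so $H$
contains a copy of $\Bbb Z_p^k$.

In both cases $k\le n$ by (1.1). If $m\ge8(n-k)+5$, then $M$ is standard by
Proposition 3.3. If $M$ is a homology sphere, Theorem 1.2 applies. Otherwise a
generator of $H^2(M)$ is induced by a map $M\to\Bbb CP^n$, which is a homotopy
equivalence by Whitehead's theorem.
\qed\enddemo

\Refs
\widestnumber\key{KKS}

\ref\key Ab\by M. Abdullah\paper On embedding Hamming spheres with applications
to positive curvature\paperinfo arXiv:2609.00483\endref

\ref\key AS\by M. Abdullah and C. Searle\paper $\Bbb Z_p$-torus actions on
positively curved manifolds\paperinfo arXiv:2510.26853\endref

\ref\key CE\by J. Cheeger and D. Ebin\book Comparison theorems in Riemannian
geometry\publ North-Holland\yr1975\endref

\ref\key Co\by B. Conrad\paper On manifolds with the homotopy type of complex
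projective space\jour Trans. Amer. Math. Soc.\vol176\yr1973\endref

\ref\key FR\by F. Fang and X. Rong\paper Positively curved manifolds with
maximal discrete symmetry rank\jour Amer. J. Math.\vol126\yr2004\pages227--245
\finalinfo Numbering as in arXiv:math/0308139\endref

\ref\key Fr\by M. Freedman\paper The topology of four-dimensional manifolds
\jour J. Differential Geom.\vol17\yr1982\pages357--453\endref

\ref\key Fu\by T. Fujioka\paper Uniform boundedness on extremal subsets in
Alexandrov spaces\paperinfo arXiv:1809.00603\endref

\ref\key Gr\by M. Gromov\paper Curvature, diameter and Betti numbers
\jour Comment. Math. Helv.\vol56\yr1981\pages179--195\endref

\ref\key GS\by K. Grove and C. Searle\paper Positively curved manifolds with
maximal symmetry-rank\jour J. Pure Appl. Algebra\vol91\yr1994\pages137--142
\endref

\ref\key Ha\by R. Hamilton\paper Three-manifolds with positive Ricci curvature
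\jour J. Differential Geom.\vol17\yr1982\pages255--306\endref

\ref\key KKS\by L. Kennard, E. Khalili Samani and C. Searle\paper Positive
curvature and discrete abelian symmetry\jour Math. Ann.\vol395\yr2026
\finalinfo Article 108\endref

\ref\key Mi\by J. Milnor\book Lectures on the $h$-cobordism theorem
\publ Princeton University Press\yr1965\endref

\ref\key PP\by G. Perelman and A. Petrunin\paper Extremal subsets in Aleksandrov
spaces and the generalized Liberman theorem\jour St. Petersburg Math. J.\vol5
\yr1994\pages215--227\endref

\ref\key Ro\by X. Rong\paper On fundamental groups of positively curved
manifolds with local torus actions\jour Asian J. Math.\vol9\yr2005
\pages545--560\endref

\ref\key We\by A. Weinstein\paper A fixed point theorem for positively curved
manifolds\jour J. Math. Mech.\vol18\yr1968\pages149--153\endref

\ref\key Wi\by B. Wilking\paper Torus actions on manifolds of positive sectional
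curvature\jour Acta Math.\vol191\yr2003\pages259--297\endref

\endRefs
\enddocument
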